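\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{mthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\hh}{\mathrm{HH}}
\newcommand{\hp}{\mathrm{HP}}
\newcommand{\jac}{\mathrm{Jac}}
\newcommand{\ks}{\mathsf{KS}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spf}{Spf}

\begin{document}

\title[Unfolding of orbifold LG B-models]{Unfolding of Orbifold LG B-models:\\ a proof by $2\times 2$ matrices}
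\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of a theorem of He, Li and Li on the Hodge theory of two-dimensional orbifold Landau-Ginzburg B-models. We realize the miniversal unfolding of the $\ZZ_2$-orbifold of the $A_{2n-1}$ singularity as an algebra of $2\times2$ matrices over the unfolding of the $D_{n+1}$ singularity. The matrix trace identifies the two Getzler-Gauss-Manin systems. The deformed McKay correspondence follows without computing either connection.
\end{abstract}

\maketitle

\section{Introduction}

Let $A=\CC[x,y]$, let $G$ be a finite group of linear automorphisms of $A$, and let $W$ be an invariant polynomial. The orbifold Landau-Ginzburg (LG) B-model $(A,W,G)$ is described by the curved algebra $A_W[G]$, that is, by the crossed product $A[G]$ with curvature $W$.

When $G$ is trivial, the deformations of this algebra are the unfoldings of $W$. Saito \cite{S83} equipped them with a filtered Gauss-Manin system, the prototype of Barannikov's variations of semi-infinite Hodge structures (VSHS) \cite{B01}. When $G$ is nontrivial the product can be deformed as well, and the Gauss-Manin system is replaced by periodic cyclic homology with Getzler's connection \cite{G93}. We give a new proof of the main theorem of He, Li and Li \cite{HLL19} (see Theorems \ref{thm:smooth} and \ref{thm:main}).

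\begin{mthm}
Let $W\in\CC[x,y]$ be an invertible polynomial, invariant under a finite diagonal group $G\subset\mathrm{SL}(2,\CC)$. Then $A_W[G]$ has a smooth miniversal deformation space $\mathcal M$, and periodic cyclic homology is a flat vector bundle on $\mathcal M$ underlying a VSHS. For $n\geqslant2$, the deformation spaces of
\[
(\CC[x,y],\,x^{2n}+y^2,\,\ZZ_2)\qquad\text{and}\qquad(\CC[z,w],\,z^n+zw^2,\,\{1\})
\]
are isomorphic, compatibly with their VSHS's.
\end{mthm}

As in \cite{HLL19}, a VSHS consists of a bundle, a Hodge filtration and a flat connection along the base. A polarization is not part of the data. Corollary \ref{cor:frames} shows that our isomorphism is the one defined in \cite{HLL19} by matching explicit frames.

The original proof constructs explicit homotopy retractions on twisted Hochschild chains, expands cyclic cycles up to length four, and compares the two connections in four cases. He and Li \cite{HL26} extend this perturbative method to $x^p+y^q$. A second approach is categorical. Basalaev \cite{Ba26} compares the polarized categorical VSHS's of ADE orbifolds with those of ordinary singularities. He combines the McKay equivalence of matrix factorization categories (cf.\ \cite{Q09,I22}), Morita invariance \cite{Sh20} and Tu's categorical Saito theory \cite{T19a,T19b}. To pass from there to the curved algebras of the theorem one needs a further comparison, for which see \cite{HL26}. A related construction through orbifold equivalence is given in \cite{BR25}.

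Our proof rests on the matrices
\begin{equation}\label{eq:matrices}
X=\begin{pmatrix}0&z\\1&0\end{pmatrix},\qquad
Y=\begin{pmatrix}0&zw-s\\w&0\end{pmatrix},\qquad
S=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\end{equation}
They satisfy the relations of the deformed crossed product, and $X^{2n}+Y^2$ is the scalar $z^n+zw^2-sw$. Taking traces therefore maps cyclic chains of the orbifold to the twisted de Rham complex of the $D_{n+1}$ unfolding, and this map respects the connections. Its image contains the volume form up to higher order terms, because $\tr(dX\,dY)=dz\wedge dw$. The volume form generates the target under the connection, so the map is onto, and a comparison of ranks finishes the proof.

The ingredients are known. The deformed crossed product is the simplest of the algebras of \cite{CH98,EG02}, and \eqref{eq:matrices} is a standard chart in the quiver description of the deformed resolution of $\CC^2/\ZZ_2$, which goes back to \cite{K89}. Trace maps to twisted de Rham complexes appear in \cite{Se13,CT13,Sk14}. Naturality of Getzler's connection is known for uncurved algebras \cite{Y14,Sh20}. The parity arguments are standard (see e.g.\ \cite{T19a}), and generation by the volume form underlies Saito's primitive forms. Our contribution is to use \eqref{eq:matrices} as a strict morphism of curved families, which reduces the comparison to a single trace.

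Apart from textbook material, we quote only Getzler's theorem, which is needed to state the result, and the classical decomposition of the ordinary Hochschild (co)homology of a crossed product. From \cite{HLL19} we take only definitions.

\section{Preliminary}

A curved algebra $(V,W)$ is a unital associative $\CC$-algebra $V$ with a central element $W$. We encode it by $b=b_0+b_2$, where $b_0=-W$ and $b_2$ is the product. With $\bar V=V/\CC$, the reduced Hochschild chains and cochains of compact type are
\[
C^c_\bullet(V)=\prod_{p\geqslant0}V\otimes\bar V^{\otimes p},\qquad
C_c^\bullet(V)=\bigoplus_{p\geqslant0}\mathrm{Hom}(\bar V^{\otimes p},V).
\]
We call $p$ the length and grade both spaces by its parity. On $\gamma=a_0[a_1|\cdots|a_p]$ put
\begin{align*}
\p_2\gamma&=a_0a_1[a_2|\cdots|a_p]+\sum_{k=1}^{p-1}(-1)^ka_0[\cdots|a_ka_{k+1}|\cdots]+(-1)^pa_pa_0[a_1|\cdots|a_{p-1}],\\
\p_0\gamma&=\sum_{k=0}^p(-1)^ka_0[a_1|\cdots|a_k|W|a_{k+1}|\cdots|a_p],\\
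B\gamma&=\sum_{k=0}^p(-1)^{kp}\,1[a_k|\cdots|a_p|a_0|\cdots|a_{k-1}].
\end{align*}
On cochains the Gerstenhaber bracket gives the differential $\delta=\{b,-\}=\delta_2+\delta_0$, where $\delta_2$ raises the length by one and $\delta_0$ lowers it by one. We write $\hh^c_\bullet(V,W)$ and $\hh_c^\bullet(V,W)$ for the homology of $\p_2+\p_0$ and of $\delta$. The ordinary groups, defined by $\p_2$ and $\delta_2$, are $\hh_p(V)$ and $\hh^p(V)$.

Let $R=\CC[[\bm t]]$ be a power series ring in finitely many variables, with maximal ideal $\fm$. Let $\fn=(\fm,u)\subset R[[u]]$. A \emph{family} $\cA$ deforming $(V,W)$ is a curved $R$-algebra structure $b(\bm t)$ on $V[[\bm t]]$, with unit $1\in V$ and curvature $W(\bm t)$, that reduces to $b$ modulo $\fm$. The formulas above, applied to $\cA$, define a differential $D=\p_2+\p_0+uB$ on $C^c_\bullet(V)[[\bm t,u]]$. Set
\[
\cE(\cA)=H\big(C^c_\bullet(V)[[\bm t,u]],D\big),\qquad \hp^c_\bullet(\cA)=\cE(\cA)[u^{-1}].
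\]
A \emph{VSHS} is a finite free $R[[u]]$-module $\cE$ with a flat connection on $\cE[u^{-1}]$ along $R$, such that $u\nabla_v\cE\subset\cE$ for all $v\in\mathrm{Der}_\CC R$. Its Hodge filtration is given by the submodules $u^k\cE$.

We recall Getzler's connection. For a reduced cochain $\phi$ of $\cA$ of length $r$, let $I_\phi=\bm b\{\phi\}+u\bm B\{\phi\}$, where
\begin{align*}
\bm b\{\phi\}\gamma&=(-1)^{rp}\,\big(\phi[a_{p-r+1}|\cdots|a_p]\,a_0\big)[a_1|\cdots|a_{p-r}],\\
\bm B\{\phi\}\gamma&=\sum_{0\leqslant i\leqslant j\leqslant p-r}\pm\,
1\big[a_{i+1}|\cdots|a_j|\phi[a_{j+1}|\cdots|a_{j+r}]|\cdots|a_p|a_0|\cdots|a_i\big],
\end{align*}
and the sign is $(-1)^{(i+1)p+(r-1)(j-i)}$. Both vanish if $p<r$.

A \emph{lift} of $v\in\mathrm{Der}_\CC R$ is a linear map $\tilde v\colon\cA\to\cA$ with $\tilde v(1)=0$ and $\tilde v(fa)=v(f)a+f\tilde v(a)$ for $f\in R$. It acts on chains by the Leibniz rule, as an operator $L_{\tilde v}$. It also defines a cochain $\kappa(\tilde v)=\kappa_0+\kappa_2$ by
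\[
\kappa_0=-\tilde v(W(\bm t)),\qquad \kappa_2[a|a']=\tilde v(aa')-\tilde v(a)a'-a\tilde v(a').
\]
Put
\begin{equation}\label{eq:ggm}
\nabla_{\tilde v}=L_{\tilde v}-u^{-1}I_{\kappa(\tilde v)}.
\end{equation}
Differentiation of the coefficients in $V[[\bm t]]$ is a lift, which we again denote by $v$. For this lift $\kappa(v)=v(b(\bm t))$, and \eqref{eq:ggm} is the formula used in \cite{HLL19}. Two lifts differ by a reduced cochain $\psi$ of length one, and
\begin{equation}\label{eq:kappa}
\kappa(\tilde v+\psi)=\kappa(\tilde v)-\{b(\bm t),\psi\}.
\end{equation}

\begin{thm}[Getzler \cite{G93}]\label{thm:getzler}
The operators \eqref{eq:ggm} commute with $D$ and induce a flat connection $\nabla$ on $\hp^c_\bullet(\cA)$. It does not depend on the lifts, by the Cartan homotopy formula
\[
\nabla_{\tilde v+\psi}-\nabla_{\tilde v}=-u^{-1}(DI_\psi+I_\psi D).
\]
\end{thm}

Getzler's identities involve only operators that change the length by bounded amounts, so they hold on chains of compact type. We shall also use the following elementary fact.

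\begin{lem}\label{lem:free}
Let $(K,D_0)$ be a $\ZZ_2$-graded complex whose homology $H$ is even and finite-dimensional. Let $D$ be an odd $R[[u]]$-linear differential on $K[[\bm t,u]]$ with $D\equiv D_0\pmod\fn$. Then the homology $\cE$ of $D$ is even and free over $R[[u]]$, and reduction gives $\cE/\fn\cE\cong H$.
\end{lem}

\begin{proof}
The obstructions to lifting an even $D_0$-cycle to a $D$-cycle lie in the spaces $H^{\mathrm{odd}}\otimes\fn^k/\fn^{k+1}$, which are zero. Lifting a basis of $H$ gives a chain map $H[[\bm t,u]]\to K[[\bm t,u]]$. It is a quasi-isomorphism on each graded piece of the complete $\fn$-adic filtration, and hence a quasi-isomorphism.
\end{proof}

\section{Deformation Theory}

From now on $V=A[G]$, where $G\subset\mathrm{SL}(2,\CC)$ is finite and diagonal. Of the invariant polynomial $W$ we assume only that it has finitely many critical points, as invertible polynomials do. Put
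\[
\mu=\dim\jac(W)^G+|G|-1 .
\]
The next lemma is well known (cf.\ \cite{CT13,Sk17,HLL18}). A proof is given in the appendix.

\begin{lem}\label{lem:hh}
We have $\hh_p(V)=\hh^p(V)=0$ for $p\geqslant3$. The spaces $\hh^c_\bullet(V,W)$ and $\hh_c^\bullet(V,W)$ are even, of dimension $\mu$.
\end{lem}

Suppose that the longest component of a cochain $\psi$ has length $p\geqslant3$, and that $\delta\psi$ has no component of length $p+1$. Then the longest component of $\psi$ equals $\delta_2\chi$ for some $\chi$, and $\psi-\delta\chi$ is shorter than $\psi$. By induction we obtain:
\begin{itemize}
\item[($*$)] Every cohomology class has a representative of length at most $2$. Every coboundary of length at most $3$ has a primitive of length at most $2$.
\end{itemize}

Deformations of $A_W[G]$ are the gauge classes of even solutions of the Maurer-Cartan equation $\delta\phi+\frac12\{\phi,\phi\}=0$ in $C_c^\bullet(V)$, with coefficients in the maximal ideal of the base. The solutions $\phi=\phi_0+\phi_2$ of length at most $2$ are exactly the families $b(\bm t)=b+\phi$. The Kodaira-Spencer map of a family is
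\[
\ks\colon\mathrm{Span}_\CC\{\p/\p t_i\}\to\hh_c^\bullet(V,W),\qquad v\mapsto\big[v(b(\bm t))|_{\bm t=0}\big].
\]

\begin{thm}\label{thm:smooth}
There is a family $\cA$ over $R=\CC[[t_1,\dots,t_\mu]]$ with bijective Kodaira-Spencer map. Any such family is miniversal, so $\mathcal M=\Spf R$ is smooth. Moreover $(\cE(\cA),\nabla)$ is a VSHS of rank $\mu$.
\end{thm}

\begin{proof}
Start from $\phi=\sum t_i\phi^{(i)}$, where the $\phi^{(i)}$ are even cocycles of length at most $2$ representing a basis of $\hh_c^\bullet(V,W)$. Suppose that $\phi$ solves the Maurer-Cartan equation modulo $\fm^k$, with $k\geqslant2$. By the Bianchi identity, the error of order $k$ is an odd cocycle, and its length is at most $3$. By Lemma \ref{lem:hh} and ($*$) it has an even primitive of length at most $2$, which we subtract from $\phi$. The limit of this process is the required family.

Such a family defines a morphism from $\Spf R$ to the deformation functor. The source is unobstructed and the tangent map is bijective, so the morphism is smooth by the standard smoothness criterion \cite{M99}. Thus the family is miniversal.

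By Lemmas \ref{lem:free} and \ref{lem:hh}, $\cE(\cA)$ is even and free of rank $\mu$. The connection is flat by Theorem \ref{thm:getzler}, and $u\nabla_v$ preserves $\cE(\cA)$ by \eqref{eq:ggm}.
\end{proof}

We now compare this VSHS with a commutative one. Let $F\in\CC[z,w][[\bm t]]$ be such that $F_0=F|_{\bm t=0}$ has finitely many critical points. Let $\Omega$ be the algebra of polynomial forms in $z,w$, with $R$-linear exterior derivative $d$. Saito's VSHS is
\[
\cH_F=H\big(\Omega[[\bm t,u]],\,dF\wedge{}+ud\big),\qquad\nabla_v=v+u^{-1}v(F).
\]
The complex $(\Omega,dF_0\wedge)$ is the Koszul complex of the partial derivatives of $F_0$. So, by Lemma \ref{lem:free}, $\cH_F$ is free and $\cH_F/\fn\cH_F=\jac(F_0)\,dz\wedge dw$.

\begin{lem}\label{lem:trace}
Let $\cA$ be a family deforming $A_W[G]$. Let $\rho\colon\cA\to M_N(\CC[z,w])[[\bm t]]$ be a unital homomorphism of $R$-algebras that is injective modulo $\fm$ and sends $W(\bm t)$ to the scalar $F$. Then
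\begin{equation}\label{eq:trace}
T(a_0[a_1|\cdots|a_p])=\frac1{p!}\tr\big(\rho(a_0)\,d\rho(a_1)\cdots d\rho(a_p)\big)
\end{equation}
induces an $R[[u]]$-linear map $T\colon\cE(\cA)\to\cH_F$ that commutes with the connections.
\end{lem}

\begin{proof}
Regard $\cN=M_N(\CC[z,w])[[\bm t]]$ as a family with curvature $F$. Then $\rho$ induces a chain map $\rho_*$, and $T=T_\cN\rho_*$, where $T_\cN$ is given by \eqref{eq:trace} for the identity map of $\cN$.

Let $U\subset M_N(\CC[z,w])$ be a linear complement to the image of $V$ under $\rho$ modulo $\fm$. Then $\cN=\rho(\cA)\oplus U[[\bm t]]$. Hence any lift of $v$ to $\cA$ extends to a lift to $\cN$, by differentiating coefficients on $U[[\bm t]]$. For these two lifts, $\rho_*$ commutes with both terms of \eqref{eq:ggm}. The connections do not depend on the lifts, so $\rho_*$ commutes with them on homology.

It remains to treat $T_\cN$. It vanishes in lengths $p\geqslant3$, so it is defined on chains of compact type. By the Leibniz rule $T_\cN\p_2\gamma$ telescopes to the trace of a commutator, which is zero. The $p+1$ terms of $B\gamma$ have equal images, because the trace is cyclic. So do those of $\p_0\gamma$, because $F$ is scalar. Therefore $T_\cN D=(dF\wedge{}+ud)T_\cN$.

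On $\cN$ we now use the coefficientwise lift. The product is constant, so
\[
\nabla_v=v+u^{-1}\bm b\{f\}+\bm B\{f\},\qquad f=v(F).
\]
Clearly $T_\cN v=vT_\cN$ and $T_\cN\bm b\{f\}=fT_\cN$. Since $\cE(\cA)$ is even, it suffices to show that $T_\cN\bm B\{f\}$ kills every even cycle $\gamma=\gamma_0+\gamma_2+\cdots$. The operator $\bm B\{f\}$ raises the length by two, so
\[
T_\cN\bm B\{f\}\gamma=T_\cN(1[f|\gamma_0])=\tfrac12\,df\wedge dh,\qquad h=\tr\gamma_0 .
\]
As $T_\cN\gamma$ is a cycle, $h\,dF+u\,dh=0$. Since $dF\neq0$, the lowest power of $u$ in this equation shows that $h=0$.
\end{proof}

\section{An Example: \texorpdfstring{$(A_{2n-1},\ZZ_2)$}{(A(2n-1), Z2)} Cases}

In this section we apply Lemma \ref{lem:trace} to the two families of \cite{HLL19}. Put $R=\CC[[\tau_0,\dots,\tau_{n-1},s]]$ and
\[
P(z)=z^n+\sum_{j=0}^{n-1}\tau_jz^j,\qquad F=P(z)+zw^2-sw .
\]

\medskip
\noindent\textbf{The A-type orbifold: $W=x^{2n}+y^2$, $G=\ZZ_2$.}

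The generator $\sigma$ of $G$ changes the signs of $x$ and $y$. The space $\jac(W)^G$ has basis $1,x^2,\dots,x^{2n-2}$, so $\mu=n+1$. The family $\cA=\cA(\bm\tau,s)$ has curvature $P(x^2)+y^2$. Its product is given by $(ag)*(a'g')=(a*{}^ga')gg'$ for $a,a'\in A$ and $g,g'\in G$, together with
\begin{equation}\label{eq:product}
x^iy^j*x^ky^l=x^{i+k}y^{j+l}+
\begin{cases}(-1)^k s\,x^{i+k-1}y^{j+l-1}\sigma,& i,l\text{ both odd},\\0,&\text{otherwise.}\end{cases}
\end{equation}

The matrices \eqref{eq:matrices} satisfy
\begin{gather*}
S^2=1,\qquad SX=-XS,\qquad SY=-YS,\\
XY-YX=sS,\qquad X^2=z,\qquad Y^2=zw^2-sw .
\end{gather*}
Define $\rho(x^iy^j\sigma^c)=Y^jX^iS^c$. Since $X^2$ and $Y^2$ are scalars, $X^iY^l-Y^lX^i$ equals $sY^{l-1}X^{i-1}S$ if $i$ and $l$ are both odd, and is zero otherwise. Comparison with \eqref{eq:product} shows that $\rho$ is multiplicative. It sends the curvature to $P(X^2)+Y^2=F$.

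At $s=0$ we have $Y=wX$, so $\rho(x^iy^j\sigma^c)=w^jX^{i+j}S^c$. These matrices are linearly independent over $\CC$, because $X^2=z$ and $1,X,S,XS$ are independent over $\CC[z,w]$. Thus $\rho$ is injective modulo $\fm$. (This also confirms that $*$ is associative and that the curvature is central.) Lemma \ref{lem:trace} gives a map $T_\cA\colon\cE(\cA)\to\cH_F$.

\medskip
\noindent\textbf{The D-type singularity: $W=z^n+zw^2$, $G=\{1\}$.}

The family $\cB=\cB(\bm\tau,s)$ is $\CC[z,w][[\bm\tau,s]]$ with the usual product and curvature $F$. The algebra
\[
\jac(F_0)=\CC[z,w]/(nz^{n-1}+w^2,\,zw)
\]
has basis $1,z,\dots,z^{n-1},-w$. These are the derivatives of $F$ with respect to $\tau_0,\dots,\tau_{n-1},s$. Again $\mu=n+1$. Lemma \ref{lem:trace}, with $N=1$ and $\rho=\mathrm{id}$, gives a map $T_\cB\colon\cE(\cB)\to\cH_F$.

\begin{thm}\label{thm:main}
The families $\cA$ and $\cB$ are miniversal, and $T_\cA$ and $T_\cB$ are isomorphisms of VSHS's. Hence both deformation spaces are $\Spf R$, and
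\[
\Lambda=T_\cB^{-1}T_\cA\colon\hp^c_\bullet(\cA)\longrightarrow\hp^c_\bullet(\cB)
\]
is an isomorphism that preserves the Hodge filtrations and satisfies $\Lambda\nabla_v=\nabla_v\Lambda$ for all $v\in\mathrm{Der}_\CC R$.
\end{thm}

\begin{proof}
We treat $\cA$. The same argument applies to $\cB$, with $z,w$ in place of both $x,y$ and $X,Y$.

In the undeformed algebra $V$, the chain $\gamma_2=1[x|y]-1[y|x]$ is a $\p_2$-cycle. Since $\hh_p(V)=0$ for $p\geqslant3$, we can successively solve $\p_2\gamma_{p+2}=-\p_0\gamma_p$ for $p=2,4,\dots$. By Lemma \ref{lem:free}, the class of the cycle $\gamma_2+\gamma_4+\cdots$ lifts to some $\alpha\in\cE(\cA)$. From \eqref{eq:matrices} we read off
\begin{equation}\label{eq:volume}
\tr(dX\,dY)=-\tr(dY\,dX)=dz\wedge dw .
\end{equation}
Thus $T_\cA\alpha\equiv dz\wedge dw$ modulo $\fn\cH_F$, and Lemma \ref{lem:trace} gives
\begin{equation}\label{eq:key}
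T_\cA(u\nabla_v\alpha)=u\nabla_v(T_\cA\alpha)\equiv v(F)\,dz\wedge dw\pmod{\fn\cH_F}.
\end{equation}
As $v$ runs through the coordinate vector fields, the right-hand side runs through a basis of $\cH_F/\fn\cH_F$. By Nakayama's lemma $T_\cA$ is surjective. Its source and target are free of rank $n+1$ by Lemmas \ref{lem:free} and \ref{lem:hh}, so it is an isomorphism.

Now let $v$ be a constant vector field with $\ks(v)=0$. By ($*$), $\kappa(v)\equiv\delta\psi\pmod\fm$ for a cochain $\psi$ of length one. By \eqref{eq:kappa}, the lift $v+\psi$ has $\kappa(v+\psi)\equiv0\pmod\fm$. Computing \eqref{eq:ggm} with this lift gives $u\nabla_v\alpha\in\fn\cE(\cA)$, and \eqref{eq:key} forces $v=0$. So $\ks$ is an injective map between spaces of dimension $n+1$, and $\cA$ is miniversal by Theorem \ref{thm:smooth}.
\end{proof}

It remains to compare $\Lambda$ with the map of the same name in \cite{HLL19}. There, a class of $\cA$ is recorded by its image in the complex of twisted chains. This is the quotient complex in which group elements are moved cyclically into the zeroth entry and $G$-coinvariants are taken. The matrix $S$ is constant and the trace is cyclic, so $T_\cA$ factors through this quotient and is still given by \eqref{eq:trace}. The frames of \cite{HLL19} are cycles of the form
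\begin{align*}
\alpha_{2k}&=x^{2k}[x|y]-x^{2k}[y|x]+\cdots,&\beta&=\sigma+\sigma[y|y]+\beta_x+\cdots,\\
\hat\alpha_{2k}&=z^k[z|w]-z^k[w|z]+\cdots,&\hat\beta&=w[z|w]-w[w|z]+\cdots,
\end{align*}
for $0\leqslant k<n$. The dots denote terms of length at least $4$, and $\beta_x$ is a chain of length two whose entries involve only $x$ and $\sigma$.

\begin{coro}\label{cor:frames}
We have $\Lambda[\alpha_{2k}]=[\hat\alpha_{2k}]$ and $\Lambda[\beta]=[\hat\beta]$.
\end{coro}

\begin{proof}
The trace maps kill the dots. By \eqref{eq:volume}, $T_\cA\alpha_{2k}=z^k\,dz\wedge dw=T_\cB\hat\alpha_{2k}$. Next, $T_\cA\sigma=\tr S=0$, and $T_\cA\beta_x=0$ because $X$ depends only on $z$. Finally $dY\,dY=(w\,dz\wedge dw)S$, so
\[
T_\cA\beta=\tfrac12\tr(S\,dY\,dY)=w\,dz\wedge dw=T_\cB\hat\beta.\qedhere
\]
\end{proof}

\begin{rem}
The connection can now be read off in $\cH_F$. Write $\langle f\rangle$ for the class of $f\,dz\wedge dw$. For $f\in\CC[z,w]$ we have $u\nabla_{\tau_j}\langle f\rangle=\langle z^jf\rangle$ and $u\nabla_s\langle f\rangle=-\langle wf\rangle$. The relations $\langle fF_z+uf_z\rangle=\langle fF_w+uf_w\rangle=0$ give, for $k\geqslant0$,
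\begin{gather*}
\langle w^2\rangle=-\langle P'\rangle,\qquad \langle z^{k+1}w\rangle=\tfrac s2\langle z^k\rangle,\\
\langle z^{k+1}P'\rangle=-\tfrac s2\langle z^kw\rangle-u\big(k+\tfrac12\big)\langle z^k\rangle .
\end{gather*}
These recover the formulas found case by case in \cite{HLL19}.
\end{rem}

\appendix
\section{Computation of the Hochschild (Co)homology}

We prove Lemma \ref{lem:hh}. Since $G$ is finite and abelian, the inclusion $A\subset V=A[G]$ induces isomorphisms \cite{Lo92,St95}
\[
\bigoplus_{g\in G}\hh_p(A,Ag)_G\cong\hh_p(V),\qquad
\hh^p(V)\cong\bigoplus_{g\in G}\hh^p(A,Ag)^G .
\]
The operators $\p_0$ and $\delta_0$ insert the element $W\in A$. Hence they are compatible with these isomorphisms and preserve each summand.

For $g=1$, the Hochschild-Kostant-Rosenberg theorem identifies the summands with the invariant forms and polyvector fields on $\CC^2$. Up to nonzero constants, $\p_0$ becomes the wedge product with $dW$ and $\delta_0$ becomes contraction with $dW$. These are the Koszul complexes of $W_x,W_y$, and the critical locus is finite. Their homology is therefore $\jac(W)^G\,dx\wedge dy$ in length $2$ and $\jac(W)^G$ in length $0$, respectively. Here we use that $dx\wedge dy$ is invariant.

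For $g\neq1$ we have $g=\mathrm{diag}(\zeta,\zeta^{-1})$ with $\zeta\neq1$. The Koszul resolution of the diagonal identifies $\hh_\bullet(A,Ag)$ and $\hh^\bullet(A,Ag)$ with the Koszul homology and cohomology of the regular sequence $(1-\zeta)x$, $(1-\zeta^{-1})y$. These are $\CC$ in length $0$ and $\CC$ in length $2$, respectively. The group acts trivially on both, in the second case because $G\subset\mathrm{SL}(2,\CC)$.

Thus the ordinary groups vanish in lengths $p\geqslant3$. Moreover, the homology of $(\hh_\bullet(V),\p_0)$ and that of $(\hh^\bullet(V),\delta_0)$ each have dimension $\mu$ and lie in lengths $0$ and $2$.

Finally, unroll the complexes of compact type into $2$-periodic double complexes, and consider the spectral sequences that begin with $\p_2$ and $\delta_2$. We have just computed their second pages. The $r$-th differential changes the length by $2r-1$, so they degenerate there. In each degree the filtration is bounded below and exhaustive for cochains, which form a direct sum. It is bounded above and complete for chains, which form a product. Both spectral sequences therefore converge \cite[5.5.1, 5.5.10]{W94}, and the lemma follows. \qed

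\end{document}
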